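\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\var}{var}
\newcommand{\vb}{\overline{\var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}

\title{Sign variation from few Pl\"ucker coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karp showed that the vectors in a generic $k$-dimensional subspace $V$ of $\R^n$ change sign at most $k-1+s$ times iff each of $\binom{n}{k-1}$ sequences of Pl\"ucker coordinates changes sign at most $s$ times. We show that it suffices to read the coordinates indexed by partitions with at most $s+1$ corners, of which there are at most $n^{2s+2}$. We also remove the genericity hypothesis by an explicit rule: replace each zero Pl\"ucker coordinate by the nearest nonzero one. For $s=0$ our family is the classical test for total positivity by initial minors. For every $s$, it is the unique minimal family which decides the bound for all initial restrictions of $V$, and we determine exactly which coordinates belong to every test for $V$ alone. More generally, every fine zonotopal tiling of the cyclic zonotope of dimension $2s+3$ gives a test. We deduce that the bound can be decided in polynomial time for fixed $s$, and we show that deciding it is coNP-complete in general. The same holds for deciding whether a Grassmann polytope is well defined.
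\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec_intro}

\noindent Let $\Gr_{k,n}$ denote the Grassmannian of $k$-dimensional subspaces of $\R^n$, where $1\le k\le n$. We write $[n]:=\{1,\dots,n\}$, and $\binom{[n]}{k}$ for the set of its $k$-subsets. A subspace $V\in\Gr_{k,n}$ is the row span of a $k\times n$ matrix, whose maximal minors $\Delta_K(V)$, for $K\in\binom{[n]}{k}$, are the \emph{Pl\"ucker coordinates} of $V$. We call $K$ a \emph{basis} of $V$ if $\Delta_K(V)\neq0$, and we call $V$ \emph{generic} if every $K$ is a basis.

For a real sequence $v$, let $\var(v)$ be its number of sign changes once its zeros are deleted, and let $\vb(v)$ be the largest number of sign changes obtainable by giving signs to its zeros. Put
$$
\var(V):=\max_{v\in V\setminus\{0\}}\var(v),\qquad \vb(V):=\max_{v\in V\setminus\{0\}}\vb(v).
$$
Both numbers are at least $k-1$. By a theorem of Gantmakher and Krein \cite{GK}, we have $\var(V)=k-1$ iff $V$ is \emph{totally nonnegative} (no two Pl\"ucker coordinates have opposite signs), and $\vb(V)=k-1$ iff $V$ is \emph{totally positive} (totally nonnegative and generic). Karp extended this to all larger bounds. Throughout the paper,
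$$
s\ge0\qquad\text{and}\qquad m:=k-1+s.
$$

\begin{thm}[Theorem 1.2 of \cite{karp}]\label{intro_karp}
Let $V\in\Gr_{k,n}$, and for $I\in\binom{[n]}{k-1}$ consider the sequence $(\Delta_{I\cup\{i\}}(V))_{i\in[n]\setminus I}$.\\
(i) If $\var(V)\le m$, then each of these sequences has $\var\le s$.\\
(ii) We have $\vb(V)\le m$ iff each of these sequences which is nonzero has $\vb\le s$.
\end{thm}

This theorem has two limitations. First, the converse of (i) holds for generic $V$ but fails in general. Karp treats non-generic $V$ by first running a perturbation algorithm \cite[Theorem 1.4]{karp}. Second, the criterion involves all $\binom nk$ Pl\"ucker coordinates.

When $s=0$, far fewer coordinates are known to suffice. By work going back to Fekete \cite{fekete} and completed by Gasca and Pe\~na \cite{GP,pena}, total positivity can be tested on $k(n-k)+1$ of them. The same is true for every maximal weakly separated collection \cite{OPS}, and Galashin \cite{galashin} identified these collections with the horizontal sections of fine zonotopal tilings of the three-dimensional cyclic zonotope. Grussler, Roth, and Tong \cite{GRT} give related tests for matrices which preserve a bound on the number of sign changes. All of these are tests that certain minors share one sign. For $s\ge1$, Machacek \cite{machacek} studied the spaces $\{V:\var(V)\le m\}$ and found their homotopy type when $k=1$, and the case $s=1$ appears for curves in work of B\'ar\'any, Matou\v{s}ek, and P\'or \cite{BMP}. We are not aware of an earlier test of polynomial size for any $s\ge1$.

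We address both limitations, for every $s$. After recalling background in Section \ref{sec_background}, we reduce the number of coordinates in Section \ref{sec_local} and remove genericity in Section \ref{sec_nearest}. In Section \ref{sec_necessary} we determine which coordinates cannot be omitted. Section \ref{sec_deciding} concerns computational complexity and Grassmann polytopes.

\medskip
To state the main theorem we need two definitions. For $K\in\binom{[n]}{k}$, let $c(K)$ be the number of maximal intervals of $K$ which do not contain $1$, and set
$$
\cC_s:=\Big\{K\in\binom{[n]}{k}:c(K)\le s+1\Big\}.
$$
If $K=\{j_1<\dots<j_k\}$, then $c(K)$ is the number of corners (distinct nonzero parts) of the partition $(j_k-k,\dots,j_1-1)$. A partition is determined by the rows and columns of its corners, so
\begin{equation}\label{count}
|\cC_s|=\sum_{r=0}^{s+1}\binom kr\binom{n-k}{r}\le\big(k(n-k)+1\big)^{s+1}\le n^{2s+2}.
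\end{equation}

Next, given $V\in\Gr_{k,n}$, define the \emph{nearest basis} $B(K)$ to be the basis $\{b_1<\dots<b_k\}$ of $V$ which minimizes $\sum_r(b_r-j_r)^2$. In case of a tie we take the lexicographically first minimizer. Writing $\Sigma K$ for the sum of the elements of $K$, we put
$$
\Delta^+_K(V):=\Delta_{B(K)}(V),\qquad \Delta^-_K(V):=(-1)^{\Sigma K+\Sigma B(K)}\Delta_{B(K)}(V).
$$
These numbers are never zero, and both equal $\Delta_K(V)$ when $\Delta_K(V)\ne0$.

\begin{thm}\label{intro_main}
Let $V\in\Gr_{k,n}$ be arbitrary.\\
(i) We have $\var(V)\le m$ iff $\var\big((\Delta^+_{I\cup\{i\}}(V))_{i\,:\,I\cup\{i\}\in\cC_s}\big)\le s$ for all $I\in\binom{[n]}{k-1}$.\\
(ii) We have $\vb(V)\le m$ iff $\var\big((\Delta^-_{I\cup\{i\}}(V))_{i\,:\,I\cup\{i\}\in\cC_s}\big)\le s$ for all $I\in\binom{[n]}{k-1}$.\\
If $n\ge 2s+3$, both statements remain true when $\cC_s$ is replaced by the set of $k$-element vertex labels of any fine zonotopal tiling of the cyclic zonotope $Z(n,2s+3)$.
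\end{thm}

(See Theorems \ref{uniform_criterion}, \ref{tiling_criterion}, and \ref{nearest_basis}.) At most $k|\cC_s|$ of the sequences above are nonempty. For generic $V$ and $s=0$, we recover the tests of Gasca and Pe\~na and of weakly separated collections.

\begin{eg}
Let $k=20$, $n=40$, and $s=1$. Theorem \ref{intro_karp} involves more than $10^{11}$ Pl\"ucker coordinates, while Theorem \ref{intro_main} involves $1+20^2+190^2=36501$.
\end{eg}

\begin{eg}
The row span $V$ of $\begin{bmatrix}1&0&1&0\\0&1&0&1\end{bmatrix}$ is Karp's counterexample to the converse of Theorem \ref{intro_karp}(i), with $s=1$: all of his sequences change sign at most once, yet $\var(V)=3$. Here $\Delta_{13}=0$ and $B(\{1,3\})=\{1,2\}$. Hence $(\Delta^+_{13},\Delta^+_{23},\Delta^+_{34})=(1,-1,1)$, and Theorem \ref{intro_main}(i) detects that $\var(V)>2$.
\end{eg}

We turn to optimality. Call $\cT\subseteq\binom{[n]}{k}$ a \emph{test} if, for generic $V\in\Gr_{k,n}$, the signs of the $\Delta_K(V)$ with $K\in\cT$ determine, by any rule whatever, whether $\var(V)\le m$. Call $\cT$ a \emph{sequential test} if these signs determine, for each $\ell$ with $m+2\le\ell\le n$, whether $\var(V|_{[\ell]})\le m$. Here $V|_{[\ell]}$ is the projection of $V$ to the first $\ell$ coordinates. Thus a sequential test also locates the first coordinate at which the bound fails.

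\begin{thm}\label{intro_optimal}
Suppose that $n\ge m+2$.\\
(i) A family is a sequential test iff it contains $\cC_s$.\\
(ii) A set $K\in\binom{[n]}{k}$ belongs to every test iff it is a union of at most $s+1$ cyclic intervals of $[n]$. In particular, every test has at least $|\cC_s|/\min(k,n-k)$ members.
\end{thm}

(See Section \ref{sec_necessary}.) So $\cC_s$ is the unique minimal sequential test, and the number $s+1$ of corners cannot be lowered even for ordinary tests. We do not determine the exact minimum size of an ordinary test; see Remark \ref{open}.

\begin{thm}\label{intro_complexity}
Let $V\in\Gr_{k,n}$ be given by a rational matrix of bit size $L$. Each of the conditions $\var(V)\le m$ and $\vb(V)\le m$ can be decided in time $n^{2s+2}L^{O(1)}$. When $s$ is part of the input, each of the two problems is coNP-complete.
\end{thm}

(See Section \ref{sec_deciding}.) In Corollary \ref{polytopes} we apply this to the question, raised by the construction of the amplituhedron, of when a linear map is well defined on the totally nonnegative Grassmannian.

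\begin{rmk}
Section \ref{sec_local} is written for uniform oriented matroids, realizable or not. Combined with Karp's perturbation \cite[Theorem 3.14]{karp}, it gives a criterion on $\cC_s$ for the covectors of any oriented matroid to satisfy $\var\le m$. The later sections are about subspaces.
\end{rmk}

\section{Background on oriented matroids and sign variation}\label{sec_background}

\noindent We need only uniform oriented matroids, and refer to \cite{BLSWZ} and \cite[Section 2]{karp} for the general theory. A uniform oriented matroid $\cM$ of rank $k\ge1$ on a totally ordered set $E$ has a \emph{chirotope} $\chi:\binom Ek\to\{+,-\}$, defined up to a global sign, and a set of \emph{covectors} in $\{0,+,-\}^E$. Subsets are always read in increasing order. A generic $V\in\Gr_{k,n}$ gives an example, in which $\chi(K)$ is the sign of $\Delta_K(V)$ and the covectors are the sign vectors of the elements of $V$.

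We write $X\le Y$ if $Y$ agrees with $X$ wherever $X$ is nonzero. The minimal nonzero covectors are the \emph{cocircuits}. We use the following standard facts from \cite[Chapter 3]{BLSWZ}.
\begin{itemize}
\item[(M1)] Every covector $X$ satisfies $X\le Y$ for some covector $Y$ with no zeros.
\item[(M2)] If $X$ is a covector and $X_e\neq0$, then there is a cocircuit $C\le X$ with $C_e\ne0$.
\item[(M3)] The set $I$ of zeros of a cocircuit $C$ has size $k-1$. Up to a sign independent of $e$, we have $\chi(I\cup\{e\})=(-1)^{|\{i\in I\,:\,i<e\}|}C_e$ for all $e\notin I$.
\item[(M4)] If $S,T\subseteq E$ are disjoint and $|S|<k\le|S|+|T|$, then $K\mapsto\chi(S\cup K)$ is the chirotope of a uniform oriented matroid $\cM[S,T]$ of rank $k-|S|$ on $T$. (It is a reorientation of $(\cM/S)|_T$.) The covectors of $\cM[\emptyset,T]$ are the restrictions to $T$ of those of $\cM$.
\end{itemize}

\begin{defn}
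A \emph{witness} of $\cM$ is a pair $(I,A)$ of disjoint subsets of $E$, with $|I|=k-1$ and $|A|=s+2$, such that the sequence $(\chi(I\cup\{a\}))_{a\in A}$ alternates in sign.
\end{defn}

In this language, the uniform case of Karp's theorem reads as follows.

\begin{thm}[Theorem 3.1 of \cite{karp}]\label{karp_uniform}
For a uniform oriented matroid $\cM$ of rank $k$, the following are equivalent:\\
(i) some covector $X$ has $\var(X)\ge k+s$;\\
(ii) some nonzero covector $X$ has $\vb(X)\ge k+s$;\\
(iii) $\cM$ has a witness.
\end{thm}

We also need two classical properties of sign variation. The first is semicontinuity. For $n\ge m+2$, the set $\{v\in\R^n:\var(v)\ge m+1\}$ is open, and its closure is $\{v\in\R^n:\vb(v)\ge m+1\}$. By compactness of the unit sphere,
\begin{equation}\label{semicontinuity}
\{V:\var(V)\le m\}\text{ is closed}\quad\text{and}\quad\{V:\vb(V)\le m\}\text{ is open}
\end{equation}
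in $\Gr_{k,n}$. (For $n\le m+1$, both sets are all of $\Gr_{k,n}$.) The second is variation diminution. A matrix is \emph{totally positive} if all of its minors are positive.

\begin{thm}[\cite{GK}; see also Section 5 of \cite{ando}]\label{diminution}
If $G$ is a totally positive $n\times n$ matrix, then $\vb(uG)\le\var(u)$ for every nonzero row vector $u\in\R^n$.
\end{thm}

\section{Localizing sign changes of the chirotope}\label{sec_local}

\noindent In this section $\cM$ is a uniform oriented matroid of rank $k$ on $[n]$. Our goal is the following result.

\begin{thm}\label{uniform_criterion}
If $\cM$ has a witness, then it has a witness $(I,A)$ such that $I\cup\{a\}\in\cC_s$ for all $a\in A$.
\end{thm}

We regard the subsets of $[n]$ as the vertices of a cube. A \emph{face} is a pair $(S,T)$ of disjoint subsets of $[n]$, and its \emph{vertices} are the sets $K$ with $S\subseteq K\subseteq S\cup T$. The face \emph{contains} the witness $(I,A)$ if $S\subseteq I$ and $I\cup A\subseteq S\cup T$. In that case each $I\cup\{a\}$, for $a\in A$, is one of its vertices.

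Suppose that $T=\{t_1<\dots<t_{2s+4}\}$. The \emph{facets} of $(S,T)$ are
$$
F_i^+:=(S\cup\{t_i\},\,T\setminus\{t_i\})\qquad\text{and}\qquad F_i^-:=(S,\,T\setminus\{t_i\}).
$$
We divide them into two \emph{halves},
$$
\{F_1^+,F_2^-,F_3^+,\dots,F_{2s+4}^-\}\qquad\text{and}\qquad\{F_1^-,F_2^+,F_3^-,\dots,F_{2s+4}^+\}.
$$
The next lemma lets us move a witness from one half to the other.

\begin{lem}[flip lemma]\label{flip}
If a face $(S,T)$ with $|T|=2s+4$ contains a witness, then each of its two halves has a facet which contains a witness.
\end{lem}

\begin{eg}
Let $s=0$, $k=2$, and $(S,T)=(\emptyset,[4])$. The first half contains no witness iff $\chi$ is constant on $12,13,14,23,34$. The lemma says that $\chi(24)$ then has the same value. For subspaces this is the familiar consequence of $\Delta_{13}\Delta_{24}=\Delta_{12}\Delta_{34}+\Delta_{14}\Delta_{23}$. For $s\ge1$ the lemma makes no claim about the sign of any one coordinate.
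\end{eg}

\begin{proof}[Proof of Lemma \ref{flip}]
The map $(I,A)\mapsto(I\setminus S,A)$ identifies the witnesses contained in $(S,T)$ with the witnesses of $\cM[S,T]$. So we may work in $\cM[S,T]$, whose rank we call $r$, and assume that $T=[2s+4]$. Reversing the order of $T$ preserves witnesses and exchanges the two halves. Hence it suffices to find a witness $(I,A)$ such that $I$ contains an odd element or $I\cup A$ omits an even element.

By Theorem \ref{karp_uniform} and (M1), there is a covector $X$ with no zeros and $\var(X)\ge r+s$. Suppose first that $\var(X|_{T\setminus\{e\}})\ge r+s$ for some even $e$. Then $|T\setminus\{e\}|>r$, and by (M4) and Theorem \ref{karp_uniform} there is a witness which omits $e$.

Otherwise, deleting any even-indexed component of $X$ brings $\var$ below $r+s$. Deleting a component which equals one of its neighbors does not change $\var$. So each even-indexed component differs from all of its neighbors, which means that $X$ alternates. Deleting the last component now gives
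$$
2s+2<r+s\le\var(X)=2s+3,
$$
so $r=s+3$. By (M2) there is a cocircuit $C\le X$ with $C_2\neq0$. Its set $I$ of zeros has $s+2$ elements. There are only $s+1$ even elements other than $2$, so $I$ contains an odd element.

Let $A:=T\setminus I$, which also has $s+2$ elements. Since $X$ alternates, (M3) shows that up to a global sign,
$$
\chi(I\cup\{a\})=(-1)^{|I\cap[a]|}(-1)^a=(-1)^{|A\cap[a]|}\qquad\text{for }a\in A.
$$
Thus $(I,A)$ is a witness.
\end{proof}

We now pass from this local statement to a global one. Let
$$
P:=\{(p(1),\dots,p(n)):p\in\R[x],\ \deg p\le 2s+2\}\subseteq\R^n.
$$
To each $g\in\R^n$ we associate the face $F(g):=(\{i:g_i>0\},\{i:g_i=0\})$. For $T=\{t_1<\dots<t_{2s+4}\}\subseteq[n]$, we will use the divided difference
\begin{equation}\label{divided}
\lambda_T(g):=\sum_{j=1}^{2s+4}c_jg_{t_j},\qquad\text{where }c_j:=\prod_{l\ne j}(t_j-t_l)^{-1}.
\end{equation}
The coefficient $c_j$ has sign $(-1)^j$. On the values of a polynomial of degree at most $2s+3$, the functional $\lambda_T$ returns the coefficient of $x^{2s+3}$. In particular, it vanishes on $P$.

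\begin{prop}\label{covering}
Suppose that $n\ge2s+3$ and $\cM$ has a witness. Then for every $h\in\R^n$ there exists $g\in h+P$, with at least $2s+3$ zeros, such that $F(g)$ contains a witness.
\end{prop}

\begin{proof}
The face $F(g)$ contains the witness $(I,A)$ iff $g$ lies in the cone
$$
D(I,A):=\{g\in\R^n:g\ge0\text{ on }I,\ g=0\text{ on }A,\ g\le0\text{ elsewhere}\}.
$$
Let $H$ be the union of the sets $D(I,A)+P$ over all witnesses. It is a finite union of polyhedral cones, so it is closed. Each of these cones spans $\R^n$, because $D(I,A)$ spans $\{g:g|_A=0\}$ and $P$ projects onto $\R^A$. So $H$ has nonempty interior.

If $h\in D(I,A)+P$, then $(h+P)\cap D(I,A)$ is a nonempty polyhedron containing no line, so it has a vertex $g$. This $g$ has at least $2s+3$ zeros. Otherwise some nonzero $p\in P$ would vanish at all zeros of $g$, and $g\pm\varepsilon p$ would lie in the polyhedron for small $\varepsilon$. Therefore it suffices to show that $H=\R^n$.

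Let $\Omega$ be the set of $h$ such that every element of $h+P$ has at most $2s+4$ zeros. Its complement is the union, over $(2s+5)$-subsets $T$ of $[n]$, of the subspaces $\{h:h|_T\in P|_T\}$. These have codimension $2$, so $\Omega$ is open, dense, and connected.

\begin{claim}
Every $h\in H\cap\Omega$ is an interior point of $H$.
\end{claim}

\begin{proof}[Proof of Claim]
Take $g\in h+P$ such that $F(g)=(S,T)$ contains a witness and $|T|\ge2s+3$. Since $h\in\Omega$, we have $|T|\le 2s+4$. Let $u\in\R^n$ be small. We show that $h+u\in H$.

Suppose that $|T|=2s+3$. Let $p\in P$ agree with $-u$ on $T$. Then $p$ depends linearly on $u$, so it is also small. Hence $F(g+u+p)=F(g)$, and $h+u\in H$.

Suppose instead that $T=\{t_1<\dots<t_{2s+4}\}$. For each $i$, let $p^{(i)}\in P$ agree with $-u$ on $T\setminus\{t_i\}$, and put $g^{(i)}:=g+u+p^{(i)}\in h+u+P$. Then $g^{(i)}$ vanishes on $T\setminus\{t_i\}$ and has the same signs as $g$ outside $T$. By \eqref{divided},
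$$
c_i\,g^{(i)}_{t_i}=\lambda_T(g^{(i)})=\lambda_T(u)\qquad\text{for all }i.
$$
If $\lambda_T(u)=0$, then $F(g^{(i)})=F(g)$. If $\lambda_T(u)\ne0$, then the numbers $g^{(i)}_{t_i}$ alternate in sign, so the faces $F(g^{(i)})$ form one of the two halves of $(S,T)$. By Lemma \ref{flip}, one of them contains a witness. In both cases $h+u\in H$.
\end{proof}

Thus $H\cap\Omega$ is nonempty, open, and closed in $\Omega$, so it equals $\Omega$. Since $H$ is closed and $\Omega$ is dense, we get $H=\R^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform_criterion}]
If $c(K)\ge s+2$, then there is a set $T=\{t_1<\dots<t_{2s+4}\}\subseteq[n]$ such that $t_j\in K$ iff $j$ is even. In particular, if $n\le2s+3$ then $\cC_s=\binom{[n]}{k}$, and there is nothing to prove.

Otherwise, apply Proposition \ref{covering} with $h_i:=-i^{2s+3}$, obtaining $g\in h+P$ and a witness $(I,A)$ contained in $F(g)$. Let $K=I\cup\{a\}$ with $a\in A$. Then $g\ge0$ on $K$ and $g\le0$ outside $K$. If $c(K)\ge s+2$, then for $T$ as above every term of \eqref{divided} is nonnegative. This contradicts $\lambda_T(g)=\lambda_T(h)=-1$.
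\end{proof}

The same ideas apply to zonotopal tilings. Let $n\ge 2s+3$ and $x_i:=(1,i,\dots,i^{2s+2})$ for $i\in[n]$. The \emph{cyclic zonotope} $Z(n,2s+3)$ is the Minkowski sum of the segments $[0,x_i]$. A \emph{fine zonotopal tiling} is a set of faces $(S,T)$ with $|T|=2s+3$, called \emph{tiles}, such that the parallelotopes $\sum_{i\in S}x_i+\sum_{i\in T}[0,x_i]$ cover the zonotope and meet only along common faces, with matching labels. Its \emph{vertex labels} are the vertices of its tiles. We use two known facts; see \cite[Theorem 4.1]{ziegler}, \cite[Theorem 9.2]{postnikov}, and \cite{GPW}.
\begin{itemize}
\item[(Z1)] If every element of $h+P$ has at most $2s+3$ zeros, as is the case for generic $h$, then the faces $F(g)$, for $g\in h+P$ with exactly $2s+3$ zeros, form a fine zonotopal tiling. These are the \emph{regular} tilings.
\item[(Z2)] Any two fine zonotopal tilings of $Z(n,2s+3)$ are connected by \emph{flips}. A flip replaces one half of a face $(S,T)$ with $|T|=2s+4$ by the other half.
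\end{itemize}

\begin{thm}\label{tiling_criterion}
If $\cM$ has a witness, then every fine zonotopal tiling of $Z(n,2s+3)$ has a tile which contains a witness.
\end{thm}

\begin{proof}
By Proposition \ref{covering} and (Z1), this holds for regular tilings. By Lemma \ref{flip}, the property is preserved by flips. Now apply (Z2).
\end{proof}

\section{Replacing zero Pl\"ucker coordinates}\label{sec_nearest}

\noindent We now show that the signs of $\Delta^+(V)$ and of $\Delta^-(V)$ come from generic subspaces with the correct sign variation. Smoothing by a Gaussian kernel is a classical device in total positivity \cite{GK,whitney}. We rescale the kernel so that no cancellation occurs in the leading terms, which lets us read off the resulting signs.

\begin{thm}\label{nearest_basis}
For every $V\in\Gr_{k,n}$ there are generic $V^+,V^-\in\Gr_{k,n}$ such that $\Delta_K(V^\pm)$ has the same sign as $\Delta_K^\pm(V)$ for all $K$, and
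$$
\var(V^+)=\var(V),\qquad\var(V^-)=\vb(V).
$$
\end{thm}

\begin{proof}
For $0<\varepsilon<1$, define $n\times n$ matrices $G^+$ and $G^-$ by
\begin{equation}\label{kernel}
G^+_{ij}:=\varepsilon^{(i-j)^2-2^{-i}+2^{-j}},\qquad G^-_{ij}:=(-1)^{i+j}G^+_{ij}.
\end{equation}
Both tend to the identity as $\varepsilon\to0$. The matrix $G^+$ is totally positive, since it is obtained by positive row and column scalings from the Vandermonde matrix $((\varepsilon^{-2i})^j)$, whose nodes are positive and increasing. By Jacobi's identity for the minors of an inverse matrix, $(G^-)^{-1}$ is totally positive as well. We show that $V^\pm:=\{uG^\pm:u\in V\}$ have the required properties when $\varepsilon$ is small.

Let $B=\{b_1<\dots<b_k\}$ and $K=\{j_1<\dots<j_k\}$. By the rearrangement inequality, the identity is the unique permutation $\sigma$ minimizing $\sum_r(b_r-j_{\sigma(r)})^2$. So as $\varepsilon\to0$, the minor of $G^+$ with rows $B$ and columns $K$ is
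$$
\det G^+_{B,K}=(1+o(1))\,\varepsilon^{e(B,K)},\qquad e(B,K):=\sum_r(b_r-j_r)^2-\sum_{b\in B}2^{-b}+\sum_{j\in K}2^{-j}.
$$
The sums $\sum_{b\in B}2^{-b}$ lie in $(0,1)$, and they strictly decrease as $B$ increases lexicographically. Hence $B(K)$ is the unique basis of $V$ minimizing $e(B,K)$. We also have $\det G^-_{B,K}=(-1)^{\Sigma B+\Sigma K}\det G^+_{B,K}$. The Cauchy--Binet formula now gives
$$
\Delta_K(V^\pm)=\sum_B\Delta_B(V)\det G^\pm_{B,K}=(1+o(1))\,\Delta^\pm_K(V)\,\varepsilon^{e(B(K),K)},
$$
which proves the assertion about signs.

By Theorem \ref{diminution}, we have $\var(V^+)\le\var(V)$. Conversely, fix $u\in V$ with $\var(u)=\var(V)$. Since $uG^+\to u$, we have $\var(uG^+)\ge\var(u)$ for small $\varepsilon$.

Theorem \ref{diminution} applied to $(G^-)^{-1}$ gives $\vb(V)\le\var(V^-)$. Conversely, $V^-\to V$, so \eqref{semicontinuity} gives $\var(V^-)\le\vb(V^-)\le\vb(V)$ for small $\varepsilon$.
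\end{proof}

\begin{proof}[Proof of Theorem \ref{intro_main}]
By Theorem \ref{nearest_basis}, it suffices to prove (i) for the generic subspaces $V^+$ and $V^-$. So let $V$ be generic. If $\var(V)\le m$, then by Theorem \ref{karp_uniform} there is no witness, so all of the sequences change sign at most $s$ times. If $\var(V)>m$, then there is a witness $(I,A)$. By Theorem \ref{uniform_criterion}, or by Theorem \ref{tiling_criterion} in the case of a tiling, we may choose it so that $I\cup\{a\}$ lies in the given family for all $a\in A$. The sequence for this $I$ changes sign at least $s+1$ times.
\end{proof}

\section{Identifying the necessary Pl\"ucker coordinates}\label{sec_necessary}

\noindent In this section $n\ge m+2$. To show that a coordinate is necessary, we find a point on the boundary of $\{V:\var(V)\le m\}$ at which only that coordinate vanishes.

\begin{lem}\label{wall}
Let $K\in\binom{[n]}{k}$ be a union of at most $s+1$ cyclic intervals. Then there exists $W\in\Gr_{k,n}$ whose only zero Pl\"ucker coordinate is $\Delta_K$, such that every neighborhood of $W$ contains generic subspaces $V,V'$ with $\var(V)\le m<\var(V')$.
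\end{lem}

\begin{proof}
The map $v\mapsto(v_2,\dots,v_n,(-1)^mv_1)$ preserves the condition $\var(v)\le m$, as noted in \cite[Section 3]{karp}. This is clear if $v_1=0$. If $v_1\neq0$, then the number of sign changes of $(v_1,\dots,v_n,(-1)^mv_1)$ is at most $m+1$ and has the parity of $m$, so it is at most $m$. The map has finite order, and it cyclically shifts the Pl\"ucker coordinates up to sign. So we may assume that $1\in K$.

Then $[n]\setminus K$ is a union of at most $s+1$ ordinary intervals. It has at least $s+1$ elements, so we can cut it into exactly $s+1$ nonempty intervals. Together with the singletons of $K$, these partition $[n]$ into $m+2$ intervals. Number them from left to right, and let $\pi(j)$ be the number of the interval containing $j$. For $0\le\delta\le1$, let $V_\delta\in\Gr_{k,n}$ consist of all $u\in\R^n$ such that, for some $\mu\in\R$,
$$
(-1)^{\pi(j)}u_j=\mu\quad\text{for all }j\notin K,\qquad\text{and}\qquad\sum_{j\in K}(-1)^{\pi(j)}u_j=\delta\mu.
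$$
Such a vector is constant on each interval. So it has $\var(u)\ge m+1$ iff the numbers $(-1)^{\pi(j)}u_j$ are all positive or all negative. This never happens for $\delta=0$, and it does happen for $\delta=1$. Whenever it happens, we have
\begin{equation}\label{large}
|u_j|=|\mu|=\max_i|u_i|\qquad\text{for all }j\notin K.
\end{equation}

Let $\mathcal{U}:=\{V:\vb(V)\le m\}$ and $\mathcal{U}':=\{V:\var(V)>m\}$. These are disjoint, and open by \eqref{semicontinuity}. Let $\mathcal{O}$ be the set of $V\in\Gr_{k,n}$ such that every nonzero $w\in V$ with $\vb(w)\ge m+1$ has all of its zeros in $K$. This set is also open, because the unit vectors with $\vb\ge m+1$ and a zero outside $K$ form a compact set.

Fix a totally positive matrix $G$ close to the identity, such as $G^+$ in \eqref{kernel}. Then $V_0G\in\mathcal{U}$ by Theorem \ref{diminution}, and $V_1G\in\mathcal{U}'$ since $\mathcal{U}'$ is open. Moreover, $V_\delta G\in\mathcal{O}$ for all $\delta\in[0,1]$. Indeed, if $u\in V_\delta$ is nonzero and $\vb(uG)\ge m+1$, then $\var(u)\ge m+1$ by Theorem \ref{diminution}. Since $G$ is close to the identity, \eqref{large} shows that $uG$ has no zero outside $K$. Hence some connected component $\mathcal{O}_0$ of $\mathcal{O}$ meets both $\mathcal{U}$ and $\mathcal{U}'$.

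The Pl\"ucker coordinates define distinct irreducible hypersurfaces in the complex Grassmannian. So the real algebraic set $\mathcal{Z}$ on which at least two of them vanish has codimension at least $2$. Therefore $\mathcal{O}_0\setminus\mathcal{Z}$ is connected, and it still meets both $\mathcal{U}$ and $\mathcal{U}'$. It follows that it contains a boundary point $W$ of $\mathcal{U}$. By \eqref{semicontinuity}, we have $\var(W)\le m<\vb(W)$.

Take a nonzero $w\in W$ with $\vb(w)\ge m+1$. Its zeros lie in $K$, since $W\in\mathcal{O}$. If $\Delta_K(W)\ne0$, then by adding a small vector of $W$ we could give these zeros arbitrary signs, contradicting $\var(W)\le m$. So $\Delta_K(W)=0$. No other Pl\"ucker coordinate vanishes, because $W\notin\mathcal{Z}$.

Every neighborhood of $W$ meets $\mathcal{U}$. It also meets $\mathcal{U}'$, since $w$ is a limit of vectors with $\var\ge m+1$. Both sets are open and generic subspaces are dense, so we obtain $V$ and $V'$.
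\end{proof}

\begin{proof}[Proof of Theorem \ref{intro_optimal}]
(i) If $V$ is generic and $\ell\ge m+2$, then $V|_{[\ell]}$ is a generic element of $\Gr_{k,\ell}$, with Pl\"ucker coordinates $\Delta_K(V)$ for $K\subseteq[\ell]$. Since $c(K)$ does not depend on $n$, Theorem \ref{intro_main} shows that every family containing $\cC_s$ is a sequential test.

Conversely, let $K\in\cC_s$, and put $\ell:=\max(m+2,\max K)$. Then $K$ is a union of at most $s+1$ cyclic intervals of $[\ell]$. Indeed, if $\ell\in K$ then the number of cyclic intervals is $c(K)$, and if $\ell=m+2$ then $[\ell]\setminus K$ has only $s+1$ elements. Take $W\in\Gr_{k,\ell}$ from Lemma \ref{wall}, and a $k\times\ell$ matrix whose rows span it. Any $k-1$ of its columns are independent, since they lie in a $k$-subset other than $K$. We may therefore append $n-\ell$ general columns so that $\Delta_K$ remains the only zero maximal minor.

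Perturbing the first $\ell$ columns as in Lemma \ref{wall} gives generic $V,V'\in\Gr_{k,n}$ with $\var(V|_{[\ell]})\le m<\var(V'|_{[\ell]})$, whose Pl\"ucker coordinates other than $\Delta_K$ agree in sign. So $K$ belongs to every sequential test.

(ii) By Lemma \ref{wall}, a union of at most $s+1$ cyclic intervals belongs to every test. For the converse, let $c'(K)$ be the number of maximal intervals of $K$ which do not contain $n$. Both $\cC_s$ and its mirror image $\{K:c'(K)\le s+1\}$ are tests. The number of maximal cyclic intervals of $K$ is $\max(c(K),c'(K))$. If this exceeds $s+1$, then one of these two tests omits $K$.

Finally, the number of $k$-subsets with exactly $r$ maximal cyclic intervals is
$$
\frac nr\binom{k-1}{r-1}\binom{n-k-1}{r-1}=\frac{rn}{k(n-k)}\binom kr\binom{n-k}{r}.
$$
Let $N$ be the sum of these numbers over $1\le r\le s+1$. Then $N\ge n$, and \eqref{count} gives
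$$
|\cC_s|\le1+\frac{k(n-k)}{n}N\le\frac{k(n-k)+1}{n}N\le\min(k,n-k)\,N.
$$
Every test has at least $N$ members, which completes the proof.
\end{proof}

\begin{rmk}\label{open}
For $s=0$, the sets in Theorem \ref{intro_optimal}(ii) need not form a test by themselves. For example, the two points of $\Gr_{2,4}$ with
$$
(\Delta_{12},\Delta_{13},\Delta_{14},\Delta_{23},\Delta_{24},\Delta_{34})=(1,1,1,1,2,1)\quad\text{and}\quad(1,-1,1,1,-2,1)
$$
agree on all cyclic intervals, and only the first is totally positive. For $s\ge1$, we do not know whether the unions of at most $s+1$ cyclic intervals always form a test. If they do, then they form the unique minimal one.
\end{rmk}

\section{Deciding sign variation and defining Grassmann polytopes}\label{sec_deciding}

\noindent We now prove Theorem \ref{intro_complexity}. For hardness we use the curve $(1,x,\dots,x^{k-2},x^k)$, which is a known device for encoding subset sums as linear dependences; see Erickson \cite{erickson}. We repeat points on this curve so that a vanishing subset sum produces extra sign changes.

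\begin{proof}[Proof of Theorem \ref{intro_complexity}]
By Theorem \ref{intro_main} and \eqref{count}, the time bound follows once we can compute each $B(K)$ in time $L^{O(1)}$. Consider two matroids on $[n]\times K$. In the first, the pair $(i,j)$ is represented by column $i$ of the given matrix. In the second, a set of pairs is independent if its second entries are distinct. Their common bases are the bijections between a basis of $V$ and $K$. Give $(i,j)$ the cost $(i-j)^2-2^{-i}$. As in the proof of Theorem \ref{nearest_basis}, the cheapest common basis is the increasing bijection between $B(K)$ and $K$. Weighted matroid intersection \cite{frank} finds it in polynomial time.

Both problems lie in coNP. Indeed, $\var(V)>m$ iff there are $j_1<\dots<j_{m+2}$ and $v\in V$ with $(-1)^rv_{j_r}\ge1$ for all $r$. Similarly, $\vb(V)>m$ iff there are such indices and $v\in V$ with $(-1)^rv_{j_r}\ge0$ for all $r$ and $v_i=\pm1$ for some $i$. Once the indices and the sign are given, these are linear feasibility problems.

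For hardness we reduce from the following problem: given $k\ge2$ and integers $a_1<\dots<a_p$ with $p\ge k$, do some $k$ of them sum to zero? This is NP-hard, by a reduction from exact cover by $3$-sets \cite{GJ}. Namely, given distinct $3$-subsets of $[3k]$, assign to each such subset $\tau$ the integer
$$
k\sum_{x\in\tau}(k+1)^x-\sum_{x\in[3k]}(k+1)^x.
$$
Comparing digits in base $k+1$, we see that $k$ of these distinct integers sum to zero iff the corresponding subsets partition $[3k]$.

Given an instance, let $\delta:=1/(2k)$. For $f$ in the span of $1,x,\dots,x^{k-2},x^k$, put $y_i:=f(a_i-\delta)$ and $z_i:=f(a_i+\delta)$, and define
$$
v(f):=(y_1,z_1,y_1,z_1,\ y_2,z_2,y_2,z_2,\ \dots,\ y_p,z_p,y_p,z_p).
$$
Since $2p>k$, these vectors form a subspace $V\in\Gr_{k,4p}$.

Suppose that $k$ of the $a_i$ sum to zero. The monic polynomial $f$ with these roots lies in our span, and $y_iz_i<0$ for $k$ values of $i$. Hence $\var(V)\ge3k$.

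Suppose that no $k$ of the $a_i$ sum to zero, and let $f\ne0$. Then $y_iz_i\le0$ for at most $k-1$ values of $i$. Otherwise $f$ has degree $k$, with one root in each of $k$ of the disjoint intervals $[a_i-\delta,a_i+\delta]$. These roots sum to zero, so the sum of the corresponding integers $a_i$ has absolute value at most $1/2$, a contradiction.

Now give arbitrary signs to the zeros of $v(f)$, and delete the middle two entries from each group of four. This loses at most $2$ sign changes in each group with $y_iz_i\le0$, and none in the other groups. What remains is $(y_1,z_1,\dots,y_p,z_p)$ with signs given to its zeros. It changes sign at most $k$ times, because the values of the polynomials of degree at most $k$ at increasing points form a totally positive subspace of dimension $k+1$. Hence $\vb(V)\le k+2(k-1)=3k-2$.

Taking $s=2k$, so that $m=3k-1$, we see that each of the conditions $\var(V)\le m$ and $\vb(V)\le m$ holds iff no $k$ of the $a_i$ sum to zero.
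\end{proof}

Finally, let $Z:\R^n\to\R^r$ be a linear map of rank $d$, and let $1\le\ell\le d<n$. We say that $Z$ is \emph{well defined on $\Gr_{\ell,n}^{\ge0}$} if $\dim Z(U)=\ell$ for every totally nonnegative $U\in\Gr_{\ell,n}$. The set of images $Z(U)$ is then a \emph{Grassmann polytope} in the sense of Lam \cite{lam}. The tree amplituhedra of Arkani-Hamed and Trnka \cite{AT} are examples, and the case relevant to physics is $d-\ell=4$.

\begin{cor}\label{polytopes}
Given a rational matrix $Z$ of bit size $L$, one can decide whether $Z$ is well defined on $\Gr_{\ell,n}^{\ge0}$ in time $n^{2(d-\ell)+2}L^{O(1)}$. When $d-\ell$ is unrestricted, this problem is coNP-complete.
\end{cor}

\begin{proof}
By \cite[Theorem 1.5]{karp}, $Z$ is well defined on $\Gr_{\ell,n}^{\ge0}$ iff $\var(v)\ge\ell$ for all nonzero $v\in\ker Z$. Let $\alt(v):=(v_1,-v_2,v_3,\dots)$, so that $\var(v)+\vb(\alt(v))=n-1$ for $v\ne0$ \cite[Lemma 1.11]{karp}. Put $V:=\alt(\ker Z)$ and $k:=n-d$. Then the condition becomes
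$$
\vb(V)\le n-1-\ell=k-1+(d-\ell).
$$
Conversely, given a rational $V$ and $k-1\le m\le n-2$, we can compute a matrix $Z$ with kernel $\alt(V)$ and take $\ell:=n-1-m$. Both assertions now follow from Theorem \ref{intro_complexity}.
\end{proof}

\end{document}
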